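\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{defn}[thm]{Definition}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\title{Coloring ordered graphs with a forbidden matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f_<(n)$ be the largest chromatic number of an ordered graph that avoids some ordered matching on $n$ vertices. Axenovich, Rollin, and Ueckerdt began the study of this function, and Bourneuf, Cocquet, Tang, and Thomass\'e showed that it is finite. Li recently proved that $f_<(n)\ge 2^{2^{\Omega(\sqrt{\log n})}}$ and asked for its growth rate. We show that
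\[
2^{\Omega(n\sqrt{\log n})}\le f_<(n)\le 2^{O(n\log n)}.
\]
Thus $f_<(n)=2^{n^{1+o(1)}}$, and yet $f_<(n)$ outgrows every exponential function. The same bounds hold for ordered graphs with no $K_n$ interval minor.

The upper bound comes from a structure theorem: an ordered graph with no $K_t$ interval minor can be split recursively so that each piece has neighbors at only $O(t^2)$ scales. This also improves the known guarantee for approximating complete interval minors in polynomial time from triply exponential to singly exponential.
\end{abstract}

\section{Introduction}

Forbidding a graph $H$ as a subgraph bounds the chromatic number if and only if $H$ is a forest. Indeed, Erd\H os \cite{Erdos} constructed graphs of arbitrarily large girth and chromatic number, while a greedy argument finds every $n$-vertex forest in every graph of chromatic number $n$.

The picture changes when the vertices are ordered. An \emph{ordered graph} is a graph with a linear order on its vertices, and copies of one ordered graph in another must respect the orders. Let $f_<(H)$ be the supremum of $\chi(G)$ over all ordered graphs $G$ with no copy of $H$. Axenovich, Rollin, and Ueckerdt \cite{ARU} introduced this parameter and found that it is infinite even for some ordered paths. For matchings, however, it is always finite. This follows from work of Bourneuf, Cocquet, Tang, and Thomass\'e \cite{BCTT}, and also from a result on induced matchings announced by Bria\'nski, Davies, and Walczak. So for even $n$ we may define $f_<(n)$ as the maximum of $f_<(M)$ over all ordered matchings $M$ on $n$ vertices. The following problem was posed by Li \cite[Question 1.5]{Li}, as a case of a question from \cite{ARU}.

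\begin{problem}[\cite{ARU,Li}]\label{prob:main}
Determine the growth rate of $f_<(n)$.
\end{problem}

It was shown in \cite{ARU} that $f_<(n)\ge 2^{\Omega(\log^2 n/\log\log n)}$, and Li \cite{Li} improved this to $f_<(n)\ge 2^{2^{\Omega(\sqrt{\log n})}}$. We know of no earlier upper bound of the form $2^{n^{O(1)}}$. Our main result determines $\log f_<(n)$ up to a factor of order $\sqrt{\log n}$.

\begin{thm}\label{thm:matchings}
There is a constant $c>0$ such that for all sufficiently large even $n$,
\[
2^{cn\sqrt{\log n}}\le f_<(n)\le 2^n(n!)^2.
\]
\end{thm}

We work throughout with interval minors, which were introduced by Fox \cite{Fox}. Two disjoint vertex sets are \emph{adjacent} if some edge joins them. If $P$ is an ordered graph on $[s]$, a \emph{model} of $P$ in $G$ is a sequence of nonempty intervals $I_1<\dots<I_s$ of $V(G)$ such that $I_i$ and $I_j$ are adjacent whenever $ij\in E(P)$. When a model exists, $P$ is an \emph{interval minor} of $G$. Let $g(t)$ be the supremum of $\chi(G)$ over ordered graphs with no $K_t$ interval minor. Estimating $g(t)$ is the ordered analogue of Hadwiger's problem, and its finiteness is the result of \cite{BCTT} mentioned above.

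\begin{thm}\label{thm:minors}
There is a constant $c>0$ such that for all sufficiently large $t$,
\[
2^{ct\sqrt{\log t}}\le g(t)\le 2^t(t!)^2.
\]
\end{thm}

Li's lower bound holds for almost every matching, and we improve it in that setting too.

\begin{cor}\label{cor:random}
If $M$ is a uniformly random perfect matching on $[n]$, then $f_<(M)\ge 2^{\Omega(\sqrt n)}$ with probability tending to $1$.
\end{cor}

The main theorem of \cite{BCTT} is a polynomial-time algorithm that either finds a $K_t$ interval minor or rules out a $K_T$ interval minor, where $T$ is triply exponential in $t$. Our upper bound argument removes two of these exponentials.

\begin{thm}\label{thm:algorithm}
There is a polynomial-time algorithm which, given an ordered graph $G$ and an integer $t\ge2$, either finds a model of $K_t$ in $G$ or correctly reports that $G$ has no $K_T$ interval minor for $T=2^{2t^2}$.
\end{thm}

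Our methods are related to the idea of \emph{multiscale complexity}, which Fox, He, and Wigderson \cite{FHW} developed to study Ramsey numbers of sparse digraphs. Their upper bounds split a digraph along a binary tree, called a prefix labeling, and pay only for the interactions met along a single path from the root to a leaf. We use a tree of the same kind, with a different measure of cost: we count the scales at which a node has neighbors. The main difficulty is to choose the tree. We show that if there is no $K_t$ interval minor, it can be chosen so that this count is always less than $2t^2$.

Their lower bound uses \emph{interval meshes}, which are bounded-degree patterns with edges at all scales. Building on an argument of Conlon, Fox, Lee, and Sudakov \cite{CFLS}, they show that a mesh embedded in a lexicographic power has a long stretch inside a single block, and then they iterate. Our argument has a similar shape, with a mesh that has edges at three scales. However, we need the stretch to contain nearly the whole mesh, rather than a constant fraction of it, and this calls for a different host graph.

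We prove the lower bounds and Corollary \ref{cor:random} in Section \ref{sec:lower}. Section \ref{sec:trees} contains the structure theorem, and Section \ref{sec:upper} derives the upper bounds and Theorem \ref{thm:algorithm} from it. Section \ref{sec:concluding} lists some remaining questions.

\paragraph{Notation and terminology.}
An \emph{interval} is a set of consecutive vertices, and $I<I'$ means that all of $I$ precedes all of $I'$. Graphs are finite, and logarithms are in base $2$.

\section{Lower bounds}\label{sec:lower}

All of our lower bounds follow from the next statement.

\begin{thm}\label{thm:lower}
For all sufficiently large $s$, there is an ordered graph $P$ with $s$ vertices, at most $28s$ edges and no isolated vertices, and an ordered graph $G$ with no $P$ interval minor, such that $\chi(G)\ge 2^{s\sqrt{\log s}/2000}$.
\end{thm}

Fix a large integer $b$, which will eventually be of order $\sqrt{\log s}$. We build $G$ by repeating an operation that multiplies the chromatic number by $2^{b^2/2}$, while making room for only $O(b)$ more vertices of $P$. Section \ref{sub:meshes} defines $P$. Section \ref{sub:basic} gives a simpler operation, which gains a factor of about $2^b$ at the same cost. Section \ref{sub:stacking} combines $b$ such gains in a way that keeps their costs from adding up.

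\subsection{Chains and meshes}\label{sub:meshes}

Let $\ell=20b$ and $D=2^{10b^2}$.

\begin{defn}
A sequence of nonempty intervals $I_1<\dots<I_s$ is a \emph{chain} of length $s$ if $I_i$ and $I_j$ are adjacent whenever $1\le j-i\le 26$. It is a \emph{mesh} if, in addition, they are adjacent whenever $j-i\in\{\ell,D\}$.
\end{defn}

The graph $P$ of Theorem \ref{thm:lower} is the graph on $[s]$ whose edges are the pairs with difference in $\{1,\dots,26,\ell,D\}$. Its models are exactly the meshes of length $s$. We often use that the members of a chain or mesh lying inside a given interval are consecutive, and so again form a chain or mesh.

\begin{lem}\label{lem:union}
Suppose that an interval $J$ is divided into pairwise non-adjacent subintervals. For any chain $I_1<\dots<I_s$ inside $J$, one of these subintervals contains all of $I_2,\dots,I_{s-1}$.
\end{lem}

\begin{proof}
Let $1<i<s$. An edge between $I_{i-1}$ and $I_{i+1}$ lies within one subinterval, which therefore contains $I_i$ and meets $I_{i+1}$. If $i+1<s$, it follows that the subinterval containing $I_{i+1}$ is the same one.
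\end{proof}

\subsection{The basic gadget}\label{sub:basic}

We first need a fairly small graph with no large independent set. Let $m=2^{3b}$, and let $F_0$ be a single vertex. To form $F_{k+1}$, place $2m$ copies of $F_k$ one after another. Call the first $m$ of them $X_a$ and the last $m$ of them $Y_a$, where $a\in\ZZ_m$. Label the vertices of each copy, in order, by $0,\dots,N_k-1\in\ZZ_{N_k}$, where $N_k=|V(F_k)|$. Choose shifts $\sigma_d\in\ZZ_{N_k}$ for $d\in\ZZ_m$, and join $x\in X_a$ to $x+\sigma_d\in Y_{a+d}$ for all $x,a,d$. Thus every $X_a$ is joined to every $Y_{a'}$ by a single cyclic shift.

Let $F=F_b$ and $N=|V(F)|=(2m)^b\le 2^{4b^2}$. The next lemma is an instance of the Alon--Roichman argument \cite{AR} for random Cayley graphs.

\begin{lem}\label{lem:F}
The shifts can be chosen so that every independent set of $F$ has size at most $2^{1-b}N$.
\end{lem}

\begin{proof}
Let $\lambda=2^{-b}$. The edges added in forming $F_{k+1}$ make up an $m$-regular bipartite Cayley graph of $\ZZ_m\times\ZZ_{N_k}$. Its nontrivial singular values are
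\[
\Big|\sum_{d\in\ZZ_m}\exp\big(2\pi i(\xi d/m+\eta\sigma_d/N_k)\big)\Big|,\qquad (\xi,\eta)\neq(0,0).
\]
This sum vanishes if $\eta=0$. Choose the shifts independently and uniformly at random. If $\eta\ne0$, the terms have mean zero. By Hoeffding's inequality for the real and imaginary parts, the sum exceeds $\lambda m$ in absolute value with probability at most $4e^{-\lambda^2m/8}=4e^{-2^b/8}$. There are at most $2^{4b^2}$ pairs $(\xi,\eta)$, so for large $b$ some choice makes all of these singular values at most $\lambda m$.

By the expander mixing lemma, an independent set of $F_{k+1}$ then has density at most $\lambda$ in one of the two halves. If $\beta_k$ is the largest density of an independent set in $F_k$, we obtain $\beta_{k+1}\le(\beta_k+\lambda)/2$. Hence $\beta_k\le 2^{-k}+\lambda$ by induction, and $\beta_b\le 2^{1-b}$.
\end{proof}

\begin{defn}
Let $H$ be an ordered graph and let $A\subseteq V(H)$ be nonempty. An \emph{$(H,A)$-gadget} is an ordered graph divided into intervals, called \emph{cells}, such that each cell induces a copy of $H$, and each edge between different cells has both ends in copies of $A$. A vertex set \emph{hits} a cell if it meets the copy of $A$ in that cell.

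A \emph{basic} $(H,A)$-gadget is obtained as follows. Replace each vertex of $F$ by a \emph{block} of $L$ consecutive, pairwise non-adjacent cells. Whenever two blocks correspond to adjacent vertices of $F$, put exactly one edge between each cell of the first and each cell of the second.
\end{defn}

Sparse random joins of this kind are a standard way to retain a large chromatic number; see for example \cite{NR}.

\begin{lem}\label{lem:basic-independent}
For all $H$, $A$, $\varepsilon>0$ and all sufficiently large $L$, there is a basic $(H,A)$-gadget with the following property. For every independent set $S$, the number of blocks in which $S$ hits at least $\varepsilon L$ cells is at most $2^{1-b}N$.
\end{lem}

\begin{proof}
Choose each edge between two cells uniformly from the $|A|^2$ possibilities, independently. Fix an edge of $F$. In each of the two corresponding blocks, select at least $\varepsilon L$ cells and one vertex from the copy of $A$ in each. There are at most $(|A|+1)^{2L}$ ways to do so. The two selected sets are non-adjacent with probability at most $(1-|A|^{-2})^{\varepsilon^2L^2}$. By a union bound, for large $L$ we may assume that this happens for no selection and no edge of $F$. Then the blocks in the statement correspond to an independent set of $F$, and Lemma \ref{lem:F} applies.
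\end{proof}

\begin{lem}\label{lem:basic-chain}
For every chain in a basic gadget, some cell contains all but at most $18b$ of its members.
\end{lem}

\begin{proof}
By a \emph{$k$-region} we mean the union of the blocks corresponding to one of the copies of $F_k$ from which $F$ was built. We claim that if a chain of length $s$ lies in a $(k+1)$-region, then at least $s-16$ of its members lie in one $k$-region. Applying this $b$ times leads to a block, and Lemma \ref{lem:union} then leads to a cell. The total loss is at most $16b+2\le18b$.

Each half of the $(k+1)$-region is a union of pairwise non-adjacent $k$-regions, and at most one member of the chain meets both halves. By Lemma \ref{lem:union}, there are $k$-regions $X$ in the left half and $Y$ in the right half that together contain all but at most $5$ members. Moreover, if both contain members, then at most $3$ members come between those in $X$ and those in $Y$. The claim follows unless $X$ and $Y$ contain at least $12$ members each. In that case, the last $12$ in $X$ and the first $12$ in $Y$ have indices differing by at most $26$, so they are pairwise adjacent.

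The blocks of $X$ are matched to those of $Y$ by a cyclic shift. So $X$ and $Y$ each split into two intervals, possibly empty, which are paired up by order-preserving matchings of blocks. One of the two intervals of $X$ contains six consecutive members $I_1<\dots<I_6$ from among our twelve. Each of our twelve members in $Y$ meets the paired interval of $Y$, so that interval contains six consecutive members $I_1'<\dots<I_6'$ from among them. Number the blocks of both intervals in order, so that edges between the two intervals only join blocks with equal numbers.

Suppose that an edge from $I_1$ to $I_6'$ joins the blocks numbered $p$, and an edge from $I_6$ to $I_1'$ joins those numbered $p'$. Then $p\le p'$ since $I_1<I_6$, and $p'\le p$ since $I_1'<I_6'$. So $p=p'$, and one block contains $I_2,\dots,I_5$. By Lemma \ref{lem:union}, one cell contains $I_3$ and $I_4$. In the same way, one cell contains $I_3'$ and $I_4'$. These two cells are joined by at least four edges, a contradiction.
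\end{proof}

\subsection{Stacking gadgets}\label{sub:stacking}

Simply iterating the basic gadget would give a lower bound of $2^{\Omega(s)}$. To do better, we arrange that each cell takes part in $b$ basic gadgets, and that no edges run between the parts of these gadgets in which it has neighbors. A mesh will then be unable to pass from one of these parts to the next.

A \emph{zone} of a cell $C$ is a set of the form $J\setminus J'$, where $J$ is an interval that induces a basic gadget (for any pair in place of $(H,A)$), and $J'$ is a block of that gadget with $C\subseteq J'$. Let $\alpha_i=2^{-ib/2}$.

\begin{lem}\label{lem:stack}
For every $1\le i\le b$ and all $H$ and $A$, there is an $(H,A)$-gadget with the following properties.
\begin{enumerate}
\item[(a)] Every independent set hits at most an $\alpha_i$ fraction of the cells.
\item[(b)] Every cell $C$ has $i$ pairwise disjoint and pairwise non-adjacent zones, which together contain all neighbors of $C$ outside $C$.
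\item[(c)] For every mesh of length at least $(i+2)D$, some cell contains all but at most $50b$ of its members.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $i$. For $i=1$, take the gadget from Lemma \ref{lem:basic-independent} with $\varepsilon=2^{-b}$. Then (a) holds since $\varepsilon+2^{1-b}\le\alpha_1$. For (b), take the complement of the block containing $C$. Property (c) follows from Lemma \ref{lem:basic-chain}.

Now suppose that the lemma holds for some $i<b$. Let $q=2^{b^2}N$ and $R=qN\le 2^{9b^2}$. Let $\Gamma_{R+1}$ be the basic $(H,A)$-gadget from Lemma \ref{lem:basic-independent}, with $\varepsilon=2^{-b}\alpha_i$ and with $L$ divisible by $q$. Divide the cells of each block into $q$ \emph{groups} of equal size, and number all the groups $1,\dots,R$. In a graph made of copies of $\Gamma_{R+1}$, let $A_r$ denote the union of the copies of $A$ in all cells of group $r$.

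For $r=R,R-1,\dots,1$, let $\Gamma_r$ be the $(\Gamma_{r+1},A_r)$-gadget given by the induction hypothesis. Then $\Gamma=\Gamma_1$ is an $(H,A)$-gadget. Each of its cells lies in a unique sequence of intervals
\[
V(\Gamma)=K_1\supseteq K_2\supseteq\dots\supseteq K_{R+1},
\]
where $K_r$ induces a copy of $\Gamma_r$, and $K_{r+1}$ is a cell of that copy, viewed as a $(\Gamma_{r+1},A_r)$-gadget. We check the three properties with $i+1$ in place of $i$.

\medskip\noindent\emph{Property (a).} Fix an independent set $S$. Choose $K_2,\dots,K_{R+1}$ in turn, each uniformly at random from the cells of the previous one. Let $\xi_r$ be the indicator of the event that $S\cap K_{r+1}$ meets $A_r$. By the induction hypothesis,
\[
p_r:=\E[\xi_r\mid K_1,\dots,K_r]\le\alpha_i .
\]
For a block $v$ of $\Gamma_{R+1}$, let $W_v=\frac1q\sum_r(\xi_r-p_r)$, where the sum is over the $q$ groups in $v$. The summands are martingale differences, each of variance at most $\alpha_i$, so $\E W_v^2\le\alpha_i/q$. Writing $W=\max_v|W_v|$, we get
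\[
\E W\le\Big(\sum_v\E W_v^2\Big)^{1/2}\le\big(2^{-b^2}\alpha_i\big)^{1/2}\le\alpha_i .
\]
Inside $K_{R+1}$, the set $S$ can hit a cell of group $r$ only if $\xi_r=1$. It therefore hits at most an $\alpha_i+W$ fraction of the cells of any one block. By Lemma \ref{lem:basic-independent}, it hits at most an $\varepsilon+2^{1-b}(\alpha_i+W)$ fraction of the cells in $K_{R+1}$. Taking expectations, $S$ hits at most a $5\cdot2^{-b}\alpha_i\le\alpha_{i+1}$ fraction of the cells of $\Gamma$.

\medskip\noindent\emph{Property (b).} Let $C\subseteq K_{R+1}$ be a cell of group $r$. Let $Z_1,\dots,Z_i$ be the zones of $K_{r+1}$ in $K_r$ given by the induction hypothesis. These are also zones of $C$. Let $Z_{i+1}$ be $K_{R+1}$ with the block containing $C$ removed.

Since $C$ is disjoint from $A_{r'}$ for all $r'\ne r$, an edge leaving $C$ either stays in $K_{R+1}$ or joins $K_{r+1}$ to $K_r\setminus K_{r+1}$. In both cases it ends in one of our zones. The zone $Z_{i+1}$ lies inside $K_{r+1}$, so it is disjoint from $Z_1,\dots,Z_i$. It is also disjoint from $A_r$, because group $r$ lies in a single block. Hence it is not adjacent to any of $Z_1,\dots,Z_i$.

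\medskip\noindent\emph{Property (c).} Let $I_1<\dots<I_s$ be a mesh with $s\ge(i+3)D$. Apply the induction hypothesis $R$ times, and then Lemma \ref{lem:basic-chain}. The total loss is at most $50bR+18b\le D$, so each application is to a mesh of length at least $(i+2)D$, as required. We obtain a cell $C$ that contains at least $s-D\ge D$ members. We now use the longer edges of the mesh to improve this estimate.

First, any zone $J\setminus J'$ of $C$ contains at most $18b$ members. Indeed, by Lemma \ref{lem:basic-chain}, one block of $J$ contains all but at most $18b$ of the members inside $J$. This block must be $J'$, since $C$ contains more than $18b$ members.

Let $I_e$ be the last member inside $C$, so that $s-e\le D$. For $e<k\le s$, the member $I_k$ is adjacent to $I_{k-D}$, which lies in $C$. If $k\ge e+2$, then $I_k$ lies entirely to the right of $C$, and so it meets one of the $i+1$ zones from (b). The part of a zone to the right of $C$ is an interval, so at most two members meet that part without lying inside it. Thus at most $2(i+1)+1\le2b+1$ of $I_{e+1},\dots,I_s$ lie inside none of these zones. Call them \emph{exceptional}.

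For $e<k\le s-\ell$, the members $I_k$ and $I_{k+\ell}$ are adjacent. If neither is exceptional, then they lie in the same zone, since different zones are non-adjacent. That zone then contains $\ell+1>18b$ members, which is impossible. So each such pair includes an exceptional member, and
\[
s-e\le\ell+2(2b+1)\le25b.
\]
By symmetry, at most $25b$ members precede those in $C$. This proves (c).
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $b=\lfloor\sqrt{\log s}/4\rfloor$, and let $P$ be as in Section \ref{sub:meshes}. Let $G_0$ be a single vertex, and let $G_{k+1}$ be the $(G_k,V(G_k))$-gadget from Lemma \ref{lem:stack} with $i=b$.

In a proper coloring of $G_{k+1}$, every cell receives at least $\chi(G_k)$ colors, and by (a) every color appears in at most an $\alpha_b$ fraction of the cells. Hence $\chi(G_{k+1})\ge2^{b^2/2}\chi(G_k)$. By (c) and induction on $k$, every mesh in $G_k$ has length less than $(b+2)D+50bk$.

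Take $k=\lfloor s/(100b)\rfloor$. Since $D\le s^{5/8}$, we have $(b+2)D\le s/2$ for large $s$. So $G_k$ has no $P$ interval minor, while
\[
\log\chi(G_k)\ge \frac{kb^2}{2}\ge\frac{sb}{400}\ge\frac{s\sqrt{\log s}}{2000}.\qedhere
\]
\end{proof}

A model of $K_s$ is also a model of $P$, so the lower bound in Theorem \ref{thm:minors} follows.

For Theorem \ref{thm:matchings}, take $s=\lfloor n/56\rfloor$. Replace each vertex of $P$ by a run of consecutive vertices, one for each edge at that vertex, so that the edges of $P$ become a matching on at most $56s$ vertices. Append disjoint edges to obtain a matching $M$ on exactly $n$ vertices. In any copy of $M$, the intervals spanned by the runs form a model of $P$. Hence the graph $G$ of Theorem \ref{thm:lower} contains no copy of $M$, which gives the lower bound on $f_<(n)$.

\begin{proof}[Proof of Corollary \ref{cor:random}]
By \cite[Lemma 2.2]{CFLS}, with probability tending to $1$, the matching $M$ has an edge between any two disjoint intervals of length at least $4\sqrt{n\log n}$. In that case $M$ has a $K_t$ interval minor with $t=\Omega(\sqrt{n/\log n})$, and so does every ordered graph containing $M$. Thus $f_<(M)\ge g(t)\ge2^{\Omega(\sqrt n)}$.
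\end{proof}

\section{Search trees of small width}\label{sec:trees}

We now define our decomposition, which resembles the prefix labelings of \cite{FHW}.

\begin{defn}
A \emph{search tree} of an ordered graph $G$ is a rooted tree whose nodes are nonempty intervals, with root $V(G)$. Each node $J$ has a \emph{pivot} $p\in J$, and its children are those of the sets $\{x\in J:x<p\}$ and $\{x\in J:x>p\}$ that are nonempty. We write $J^+$ for the parent of $J$.

The \emph{flanks} of a node $J$ are the intervals $K^+\setminus K$, where $K$ ranges over the non-root nodes containing $J$. A flank of $J$ is \emph{active} for $J$ if it is adjacent to $J$. The \emph{width} of the tree is the largest number of active flanks of a node.
\end{defn}

Every vertex is the pivot of exactly one node, and any two nodes are nested or disjoint. The flanks of $J$ partition $V(G)\setminus J$, with one flank for each level above $J$. So the width counts the scales at which a node has neighbors.

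\begin{thm}\label{thm:width}
Let $t\ge2$. Every ordered graph with no $K_t$ interval minor has a search tree of width at most $2t^2-t-6$.
\end{thm}

The active flanks on one side of a node need not be adjacent to each other, so their number is not bounded directly. We merge them into larger intervals which are pairwise adjacent. The pivots are chosen so that a merge is needed only when an older interval loses all of its neighbors in the current node.

\begin{proof}
We build the tree from the root down. For each node $J$, we maintain a list $B_1,\dots,B_k$ of pairwise disjoint intervals, called \emph{batches}. Each batch is disjoint from $J$ and adjacent to $J$, and it has a set of \emph{members}, which are flanks of $J$ contained in it. We require the following properties.
\begin{enumerate}
\item Every flank that is active for $J$ is a member of some batch.
\item Any two batches on the same side of $J$ are adjacent, and the one that is later in the list is closer to $J$.
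\item The batch $B_i$ has at most $2t-i$ members.
\end{enumerate}
The list for the root is empty. By Property 2, the batches on one side of $J$, together with $J$, form a model of a complete graph. So there are at most $t-2$ batches on each side, and $k\le2t-4$. By Properties 1 and 3, the number of flanks active for $J$ is then at most
\[
\sum_{i=1}^{2t-4}(2t-i)=2t^2-t-6.
\]
It remains to choose the pivot of $J$ and the lists for its children.

Let $S_i$ be the smallest interval containing all neighbors of $B_i$ in $J$. Let $h\le k$ be maximal such that $U=J\cap S_1\cap\dots\cap S_h$ is nonempty. If $h=k$, let the pivot $p$ be any vertex of $U$. Otherwise $h\ge1$ and $S_{h+1}$ is disjoint from $U$, and we let $p$ be the end of $U$ that is nearer to $S_{h+1}$. Let $J'$ be a child of $J$, and let $\Phi=J\setminus J'$ be its new flank. We record two facts.
\begin{enumerate}
\item[(i)] The flank $\Phi$ is adjacent to each of $B_1,\dots,B_h$.
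\item[(ii)] If $h<k$, then at least one of $B_1,\dots,B_{h+1}$ is not adjacent to $J'$.
\end{enumerate}
For (i), note that if $i\le h$, then $p\in S_i$. So $B_i$ has a neighbor $x\le p$ and a neighbor $y\ge p$ in $J$, and $\Phi$ contains one of them. For (ii), suppose by symmetry that $U<S_{h+1}$. Then $p=\max U=\max S_i$ for some $i\le h$. Thus $B_{h+1}$ has no neighbor in the left child, and $B_i$ has no neighbor in the right child.

To form the list for $J'$, first delete the batches that are not adjacent to $J'$. Any flank other than $\Phi$ that is active for $J'$ was active for $J$, and its batch survives. Deletions can only move a batch earlier in the list, so Properties 2 and 3 persist. If $\Phi$ is not active for $J'$, we are done. Otherwise there are two cases.

Suppose that $\Phi$ is adjacent to every surviving batch on its side of $J'$. Then we append $\Phi$ to the list as a new batch, with itself as its only member. Properties 1 and 2 hold. The new list therefore has length at most $2t-4$, so Property 3 holds as well.

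Suppose instead that some surviving batch on that side is not adjacent to $\Phi$. Let $B_j$ be the last surviving batch on that side, indexed by its position in the list for $J$. By (i), we have $j\ge h+1$. By (ii), some batch with index at most $h+1$ was deleted, and it was not $B_j$. So $B_j$ has moved at least one place earlier in the list. Replace $B_j$ by the smallest interval containing $B_j\cup\Phi$, and add $\Phi$ to its members. This interval is disjoint from $J'$. It is also disjoint from the other surviving batches, because $B_j$ was the closest one on its side. Enlarging a batch preserves its adjacencies, so Properties 1 and 2 hold. Property 3 holds because the extra member is offset by the earlier position.
\end{proof}

\section{Upper bounds}\label{sec:upper}

\subsection{Coloring}

If every vertex of a set has a neighbor in one interval lying to the side of that set, then any complete interval minor in the set can be extended by this interval. Observations of this kind also drive the argument of \cite{BCTT}. A search tree of small width lets us use this one while losing only a polynomial factor.

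\begin{lem}\label{lem:color}
Let $t\ge3$. If $G$ has no $K_t$ interval minor and has a search tree of width $w$, then $\chi(G)\le(w+2)g(t-1)+1$.
\end{lem}

\begin{proof}
Call a vertex \emph{closed} if all of its neighbors lie in the node of which it is the pivot. Two distinct pivots cannot each lie in the other's node, so the closed vertices form an independent set. We give them one color.

For any other vertex $x$, let $\tau(x)$ be the largest node that contains $x$ but not all of its neighbors. For a non-root node $J$, let $C_J=\{x:\tau(x)=J\}$. Each $x\in C_J$ has all of its neighbors in $J^+$, and has at least one in the interval $J^+\setminus J$. A model of $K_{t-1}$ in $G[C_J]$ would therefore extend to a model of $K_t$ in $G$. Hence $\chi(G[C_J])\le g(t-1)$.

Define an auxiliary graph on the non-root nodes by joining $J$ and $K$ if $C_J$ is adjacent to $C_K$. It suffices to color this graph properly with $w+2$ colors, since each color can then be replaced by its own palette of size $g(t-1)$. We do so greedily, in order of increasing depth.

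Suppose that $J$ comes before $K$, and that $x\in C_J$ is adjacent to $y\in C_K$. Then $x$ lies in both $J^+$ and $K^+$, so $K^+\subseteq J^+$. If $K^+=J^+$, then $J$ is the sibling of $K$. Otherwise $K^+$ lies in a child of $J^+$, and this child is $J$ since it contains $x$. In that case $J^+\setminus J$ is a flank of $K^+$, and it is active for $K^+$ because it contains a neighbor of $x$. Different nodes $J$ give different flanks. So $K$ has at most $w+1$ earlier neighbors, and $w+2$ colors are enough.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems \ref{thm:matchings} and \ref{thm:minors}]
We have $g(2)=1$. For $t\ge3$, Theorem \ref{thm:width} and Lemma \ref{lem:color} give
\[
g(t)\le(2t^2-t-4)g(t-1)+1\le2t^2g(t-1),
\]
so $g(t)\le2^t(t!)^2$. Now let $M$ be a matching on $[n]$, and let $I_1<\dots<I_n$ be a model of $K_n$. Choosing one edge between $I_i$ and $I_j$ for each $ij\in E(M)$, and any vertex of $I_i$ for each unmatched $i$, gives a copy of $M$. Hence $f_<(n)\le g(n)$.
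\end{proof}

\subsection{Approximating complete interval minors}

Theorem \ref{thm:width} has the following rough converse.

\begin{lem}\label{lem:converse}
If $G$ has a $K_T$ interval minor and a search tree of width $w$, then $T<2^{w+1}(w+2)$.
\end{lem}

\begin{proof}
Fix a model of $K_T$, and let $T(J)$ be the number of its intervals that lie inside a node $J$. Start at the root. While $T(J)\ge2$, move to a child $J'$ with $T(J')$ as large as possible. At most one interval contains the pivot, so $T(J)+1\le2(T(J')+1)$. We stop at a node $J^*$ containing exactly one interval $I^*$ of the model.

Call a step from $J$ to $J'$ \emph{major} if $J\setminus J'$ contains an interval of the model. That interval is adjacent to $I^*$, so this flank is active for $J^*$. Hence there are at most $w$ major steps.

Any other step loses at most one interval, which meets both $J'$ and $J\setminus J'$. This interval is contained neither in $J^*$ nor in a flank of $J^*$. But it is adjacent to $I^*$, so it meets $J^*$ or one of the flanks active for $J^*$. Each of these at most $w+1$ sets is met in this way by at most two intervals of the model. So the steps that are not major lose at most $2(w+1)$ intervals in total, and $T+1\le2^w(2+2(w+1))$.
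\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:algorithm}]
Run the construction in the proof of Theorem \ref{thm:width}, which takes polynomial time. If some node ever has $t-1$ batches on one side, output them together with that node as a model of $K_t$. Otherwise the construction produces a search tree of width $w\le2t^2-t-6$. Since $2(w+2)\le4t^2\le2^{t+6}$, Lemma \ref{lem:converse} shows that every complete interval minor of $G$ has fewer than $2^{2t^2}$ vertices.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

We have shown that $\log f_<(n)$ and $\log g(n)$ both lie between $\Omega(n\sqrt{\log n})$ and $O(n\log n)$. We have not determined the exact power of $\log n$, and this is what remains of Problem \ref{prob:main}. The proof of Lemma \ref{lem:color} only uses intervals that are adjacent to every vertex of a set, whereas extending a model only requires adjacency to each of its intervals. This seems wasteful, and we expect the lower bound to be nearer the truth.

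\begin{conj}
We have $\log g(t)=t(\log t)^{1/2+o(1)}$.
\end{conj}

The matchings in our lower bound are highly structured. For a random matching, our results leave a wider gap, between $2^{\Omega(\sqrt n)}$ and $2^{O(n\log n)}$. A similar gap appears in Fox's bounds on Stanley--Wilf limits \cite{Fox}.

\begin{problem}
Determine the typical order of $\log f_<(M)$ for a random perfect matching $M$ on $[n]$.
\end{problem}

Finally, the exponential loss in Theorem \ref{thm:algorithm} comes entirely from Lemma \ref{lem:converse}. Complete graphs have search trees of logarithmic width, so no certificate based on width alone can avoid it.

\begin{problem}
Does Theorem \ref{thm:algorithm} hold with $T$ polynomial in $t$?
\end{problem}

\end{document}
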